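\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[Allen--Cahn interfaces on line segments]
{Allen--Cahn interfaces on line segments\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badran, del Pino and Guaraco proved that every finite family of disjoint
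segments in the plane is a limit of nodal sets of Allen--Cahn sections of a
real line bundle. We give a short, self-contained proof of their theorem, with
exponentially small errors in place of polynomial ones.

Each segment is the nodal set of an exact solution, which is monotone in
elliptic coordinates. The monotonicity provides a barrier on the branched
double cover, and the solutions for different segments can then be joined by
the method of sub- and supersolutions. No Lyapunov--Schmidt reduction and no
invertibility theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Allen--Cahn equation
\begin{equation}\label{eq:AC}
    \eps^2\Delta u-W'(u)=0
\end{equation}
with $\eps$ small serve as diffuse models of minimal hypersurfaces. Throughout,
$W$ is smooth and even, vanishes at $\pm1$, is positive elsewhere, and satisfies
\begin{equation}\label{eq:W}
    \kappa:=W''(1)>0,\qquad
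    g'(s)>0\ \text{ for }s>0,\quad\text{where }g(s):=W'(s)/s.
\end{equation}
These conditions are part of the hypotheses of \cite{BdPG}, and they hold for
$W(s)=(1-s^2)^2/4$. They imply $W'<0$ on $(0,1)$ and $W'>0$ on $(1,\infty)$.

Across an interface, a solution is modelled on the heteroclinic $H$, the
increasing solution of $H''=W'(H)$ with $H(0)=0$ and $H(\pm\infty)=\pm1$. Pacard
and Ritor\'e \cite{PR} used this profile and a Lyapunov--Schmidt reduction to
construct solutions near nondegenerate separating minimal hypersurfaces.

\subsection{The line bundle framework}
A segment does not separate the plane, so it cannot be the interface between
the two phases of a function. Following Fr\"ohlich and Struwe \cite{FS} and
Guaraco and Lynch \cite{GL}, one removes the set $\p$ of endpoints and solves
\eqref{eq:AC} for sections of the flat real line bundle
$\mathscr L_{\p}\to\R^2\setminus\p$ with holonomy $-1$ around each point of $\p$.

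\subsection{The model solutions}
Our building blocks are the following exact solutions.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $K\subset\R^2$ be a closed segment or
half-line, with set of endpoints $\p$. Up to sign, there is exactly one bounded
section of $\mathscr L_{\p}$ that solves $\Delta u=W'(u)$ and has nodal set
$K\setminus\p$.}
\medskip

For $K=[0,\infty)\times\{0\}$ we denote this section by $U$. It was constructed
for the quartic potential in \cite[\S1.3]{GL}, and it is the model boundary
solution of \cite[Theorem A]{BdPG}.

\subsection{Line-segment interfaces}
The main result is a sharpened form of the theorem of Badran, del Pino and
Guaraco \cite[Theorems D and 6.1]{BdPG}.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $\Gamma$ be the union of pairwise disjoint
closed segments $I_1,\dots,I_N\subset\R^2$, and let $\p$ be the set of their
endpoints. There are $c,C>0$ such that, for every small $\eps>0$, equation
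\eqref{eq:AC} is solved by a smooth section $u$ of $\mathscr L_{\p}$ with}
\[
    \dist_{\mathcal H}(\{u=0\},\Gamma)\le Ce^{-c/\eps}.
\]

Here $\dist_{\mathcal H}$ is the Hausdorff distance. The full statement is
Theorem~\ref{thm:main}, which also compares $u$ with $H$ along the segments and
with $U$ at the endpoints. Remark~\ref{rem:BdPG} checks that it contains every
estimate of \cite[Theorem 6.1]{BdPG}.

\subsection{Key ideas and organisation of the paper}
The proof in \cite{BdPG} joins rotated copies of $U$ to shifted copies of $H$.
It needs a linear theory for $U$, a coupled system of boundary, interior and
outer equations, and a reduced equation for the shifts. That linear theory
\cite[Theorems B and C]{BdPG} is neither used nor reproved here.

We start instead from the exact solutions of Theorem~A for the $N$ segments.
They interact only through their tails, so joining them creates an error of size
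$e^{-c/\eps}$. To correct such an error, it suffices to have a strict
supersolution of the linearised operator whose size is polynomial in $1/\eps$.

We find one by adapting an observation of \cite[\S3]{BdPG}: in the coordinate
$q=\xi^2$, the derivative $\partial_{\xi_2}U$ is a positive supersolution. For
the segment $[-a,a]$ we use $q=a\cos\xi$. The same derivative is again a
supersolution, and its excess has the explicit lower bound \eqref{eq:excess}.
Adding a fixed bump function makes it strict everywhere. It is even on the
double cover, so it yields two ordered barriers that are exchanged by the odd
symmetry, and an odd solution lies between them.

The other ingredients are classical. The model solutions come from a Dirichlet
problem and a reflection, as in \cite[\S1.3]{GL}. For the method of sub- and
supersolutions see \cite{Sat}. Our uniqueness argument is in the spirit of
\cite{BO,BCN}, and the geometric mean in Lemma~\ref{lem:comparison} is the
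supersolution construction described in \cite[Lemma 5.1]{DFP}. Barriers near
strictly stable closed minimal hypersurfaces were used in \cite{GMN} to prove
multiplicity one. We quote only standard linear elliptic theory and Schauder's
fixed point theorem \cite{GT}.

Section~\ref{sec:bundles} fixes the setting and Section~\ref{sec:models} proves
Theorem~A. Section~\ref{sec:existence} proves Theorem~B, using a barrier that is
constructed in Section~\ref{sec:barrier}.

\subsection{Notation}
Points of $\R^2=\C$ are written $q=(x,z)=x+iz$. We set
\[
    M:=1+\max_{[-2,2]}|W''|,\qquad r:=(2M)^{-1/2},\qquad F(s):=Ms-W'(s),
\]
so that $F$ is odd and increasing on $[-2,2]$, and we write
$S(u):=\Delta u-W'(u)$. Positive constants $c,C$ may change from line to line
and never depend on $\eps$. The identity $H'=\sqrt{2W(H)}$ gives
\begin{equation}\label{eq:H}
    0<1-H(t)\le Ce^{-\sqrt\kappa\,t}\qquad(t\ge0).
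\end{equation}

\section{Line bundles}\label{sec:bundles}

\subsection{The double cover}
Let $\Gamma$ be a finite union of disjoint closed segments, or a closed
half-line, with set of endpoints $\p$. Take two copies $X_\pm$ of
$\R^2\setminus\Gamma$, glue them crosswise along each slit, and add one point
over each $p\in\p$. The result is a Riemann surface $X$ with a holomorphic
double cover $\pi\colon X\to\C$, which has the form $\pi(\xi)=p+\xi^2$ near each
branch point. Let $\iota$ be the involution that exchanges the sheets.

Sections of $\mathscr L_{\p}$ are the functions on $X\setminus\pi^{-1}(\p)$ that
are \emph{odd}, meaning $u\circ\iota=-u$. Functions on the plane are regarded as
even functions on $X$. In a holomorphic chart $\xi=\xi_1+i\xi_2$ of $X$, the
Laplacian of the plane is
\[
    \Delta=J^{-1}\Delta_\xi,\qquad J:=|\pi'(\xi)|^2 .
\]
At a branch point, equations and inequalities involving $\Delta$ are understood
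after multiplication by $J$. For $C^2$ functions on $X$ they need only be checked
away from the branch points, by continuity.

\subsection{Local norms for sections}
We use the local norms of \cite{BdPG}. Fix $\gamma\in(0,1)$ and $R_0>1$. If
$\dist(q,\p)\ge R_0\eps$, let $\|u\|_q$ be the $C^{2,\gamma}(B_1)$ norm of
$y\mapsto u(q+\eps y)$, on either local sheet. If $q\in\p$, let $\|u\|_q$ be the
$C^{2,\gamma}(B_{\sqrt{R_0}})$ norm of the odd function
$\xi\mapsto u(q+\eps\xi^2)$. We call points of these two kinds \emph{centres}.

If $q$ is a centre and $u,v$ are smooth odd solutions of \eqref{eq:AC} over
$B_{2R_0\eps}(q)$ with $|u|,|v|\le2$, then for small $\eps$
\begin{equation}\label{eq:schauder}
    \|u-v\|_q\le C\sup_{B_{2R_0\eps}(q)}|u-v|.
\end{equation}
Indeed, in the coordinates above the equation is $\Delta_yu=W'(u)$ on $B_{R_0}$,
or $\Delta_\xi u=4|\xi|^2W'(u)$ on $B_{\sqrt{2R_0}}$. By interior gradient
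estimates, $u-v$ solves a homogeneous linear equation whose coefficient has
uniform local $C^1$ bounds. Schauder's estimate gives \eqref{eq:schauder}.

\section{The model solutions}\label{sec:models}

In this section $\eps=1$, the set $K=K_0\times\{0\}$ is a closed segment or
half-line, and $d:=\dist(\cdot,K)$. \emph{All constants are independent of $K$.}

\subsection{A comparison principle}
We begin with the bump function, which will be used twice.

\begin{lemma}\label{lem:bump}
There is $\psi\in C^2(\R^2)$ with $1\le\psi\le2$, $|\Delta\psi|\le C$, and
$\psi=1$ on $\{d\ge2\}$, such that
\[
    -\Delta\psi+V\psi\ge2\quad\text{on }\{d\le r\}
    \qquad\text{whenever }|V|\le M-1 .
\]
\end{lemma}

\begin{proof}
Let $D:=z^2+\dist(x,K_0)^4$, a $C^2$ function with $\Delta D\ge2$. Fix a smooth
$\varrho\colon[0,\infty)\to[0,1]$ with $\varrho(s)=1-s$ for $s\le1/2$ and
$\varrho(s)=0$ for $s\ge1$, and put $\psi:=1+\varrho(MD)$. On $\{D\le1\}$ we have
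$d<2$ and $|\nabla D|+|\Delta D|\le C$, which gives the first three properties.
Where $d\le r$ we have $MD\le Md^2\le1/2$, so $-\Delta\psi=M\Delta D\ge2M$.
\end{proof}

For positive $C^2$ functions $f$ and $h$, the second derivative test shows that
\begin{equation}\label{eq:max}
    \Delta f/f\le\Delta h/h\quad\text{at any local maximum of }f/h .
\end{equation}
Uniqueness, monotonicity and asymptotics will all follow from the next lemma.

\begin{lemma}\label{lem:comparison}
Let $0<m<1$ and let $u,v\colon\overline{B_R(q)}\to[0,1]$ be continuous. Suppose that
\begin{itemize}
\item $\Delta u=W'(u)$ outside $K$, and $u\ge m$ where $d\ge r$;
\item $v=0$ on $K$, and $v$ is $C^2$ with $\Delta v\ge W'(v)$ where $v>0$.
\end{itemize}
Then $v(q)-u(q)\le Ce^{-\sigma R}$, where $C,\sigma>0$ depend only on $W$ and $m$.
In particular, $v\le u$ if the hypotheses hold on all of $\R^2$.
\end{lemma}

\begin{proof}
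We may assume that $q=(x_0,z_0)$ lies in the open set
$\Omega:=B_R(q)\cap\{v>u\}$, which does not meet $K$. On $\Omega$ put
\[
    f:=v-u,\qquad V:=\frac{W'(v)-W'(u)}{v-u}.
\]
Then $|V|\le M-1$ and $\Delta f\ge Vf$. By \eqref{eq:W},
\[
    -\Delta u+Vu=uv\,\frac{g(v)-g(u)}{v-u}\ge0,
\]
and this quantity is at least $m^2\min_{[m,1]}g'>0$ where $d\ge r$. By
Lemma~\ref{lem:bump} there is therefore $A=A(W,m)>0$ such that $b:=\psi+Au$
satisfies $-\Delta b+Vb\ge1$ on $\Omega$. Note that $1\le b\le A+2$.

Let $E:=\cosh(x-x_0)\cosh(z-z_0)$ and $h:=b^{1-\sigma}E^\sigma$. Since
$\Delta h/h=\Delta\log h+|\nabla\log h|^2$ and the square is convex,
\[
    \frac{\Delta h}{h}
    \le(1-\sigma)\frac{\Delta b}{b}+\sigma\frac{\Delta E}{E}
    \le(1-\sigma)\Bigl(V-\frac1{A+2}\Bigr)+2\sigma
    <V\le\frac{\Delta f}{f}
\]
on $\Omega$, if $\sigma=\sigma(W,m)>0$ is small. By \eqref{eq:max}, the positive
maximum of $f/h$ over $\overline\Omega$ is attained on $\partial\Omega$, hence on
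$\partial B_R(q)$. There $f\le1$ and $h\ge(e^R/4)^\sigma$. As $h(q)\le A+2$, the
lemma follows.
\end{proof}

\subsection{Construction of the model solutions}

\begin{proposition}\label{prop:dirichlet}
There is exactly one bounded function $u_K\in C(\R^2)$ that vanishes on $K$ and
is a positive solution of $\Delta u=W'(u)$ outside $K$. It is even in $z$, and
\begin{equation}\label{eq:lower}
    H(d)\le u_K<1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} Let $u_0=1$, and let $u_{n+1}$ be the bounded solution of
\[
    (M-\Delta)u_{n+1}=F(u_n)\ \text{ in }\R^2\setminus K,
    \qquad u_{n+1}=0\ \text{ on }K.
\]
It is continuous up to $K$, since every point of a slit in the plane is a regular
boundary point. If $l$ is affine with $|\nabla l|=1$ and $l\le0$ on $K$, then
$H(l)$ solves $(M-\Delta)H(l)=F(H(l))$ and is nonpositive on $K$. The maximum
principle gives, by induction, $\max\{0,H(l)\}\le u_{n+1}\le u_n\le1$.

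As $K$ is convex, $d$ is the supremum of these functions $l$. Hence $u_n$
decreases to a function $u_K$ with $H(d)\le u_K\le u_1$. By interior estimates it
solves the equation outside $K$, and by these bounds it tends to zero at $K$. The
strong maximum principle gives $u_1<1$.

\emph{Uniqueness.} Let $v$ be another such function. At a maximum point of
$v-t|q|^2$, with $t>0$, we have $W'(v)\le4t$. Letting $t\to0$ gives
$W'(\sup v)\le0$, so $v\le1$.

Choose $\rho$ so large that the first Dirichlet eigenvalue $\mu$ of a disc of
radius $\rho$ is less than $-g(1/2)$. If $d(q)>\rho$, let $f$ be the first
eigenfunction of $B_\rho(q)$, with $\max f=f(q)=1$. At a maximum point of $f/v$,
\eqref{eq:max} gives $g(v)\ge-\mu>g(1/2)$, so $v>1/2$ there. Thus $f/v\le2$ in the
disc, and $v(q)\ge1/2$. Now apply Harnack's inequality for $\Delta v=g(v)v$ along
the rays pointing away from $K$. It gives $v\ge m$ on $\{d\ge r\}$ for some $m>0$.

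Lemma~\ref{lem:comparison} therefore yields both $v\le u_K$ and $u_K\le v$.
Evenness in $z$ follows from uniqueness.
\end{proof}

After a rigid motion, $K_0$ is $[0,\infty)$ or $[-a,a]$, and the double cover is
explicit:
\begin{align*}
    K_0&=[0,\infty): & X&=\C, & \pi(\xi)&=\xi^2, & J&=4(\xi_1^2+\xi_2^2);\\
    K_0&=[-a,a]: & X&=\C/2\pi\Z, & \pi(\xi)&=a\cos\xi, &
    J&=a^2(\sin^2\xi_1+\sinh^2\xi_2).
\end{align*}
In both cases $\iota(\xi)=-\xi$, the sheets are $X_\pm=\{\pm\xi_2>0\}$, and $J$ is
an increasing function of $|\xi_2|$. Define the odd function
\[
    \U(\xi):=\operatorname{sgn}(\xi_2)\,u_K(\pi(\xi)).
\]

\begin{proof}[Proof of Theorem A]
The function $\U$ is continuous, and for $\xi_2\neq0$ it solves
\begin{equation}\label{eq:lifted}
    \Delta_\xi\U=J\,W'(\U).
\end{equation}
Since $\pi(\bar\xi)=\overline{\pi(\xi)}$ and $u_K$ is even in $z$, we have
$\U(\bar\xi)=-\U(\xi)$. By the reflection principle, $\U$ is a smooth solution of
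\eqref{eq:lifted} on all of $X$. This proves existence.

Any bounded odd solution extends smoothly to the branch points, since isolated
singularities of bounded solutions of \eqref{eq:lifted} are removable. It vanishes
there by oddness. If its nodal set is $K\setminus\p$, then its modulus is $u_K$ by
Proposition~\ref{prop:dirichlet}. As $X_+$ is connected, it equals $\pm\U$.
\end{proof}

\subsection{Monotonicity and the linearised operator}

\begin{proposition}\label{prop:monotone}
Let $K_0=[-a,a]$. The function $w:=\partial_{\xi_2}\U$ is smooth, even and
nonnegative on $X$, and
\begin{equation}\label{eq:excess}
    -\Delta w+W''(\U)\,w\ \ge\ \frac{2d}{a+d}\,|W'(\U)| .
\end{equation}
\end{proposition}

\begin{proof}
Evenness follows from $\U(-\xi)=-\U(\xi)$. Fix $t>0$ and identify
$\R^2\setminus K$ with $X_+$. Let $v:=\U(\xi-it)$ where $\xi_2>t$, and let $v:=0$
on the rest of the plane. Where $v>0$ we have $W'(v)<0$, so
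\[
    \Delta v=\frac{J(\xi-it)}{J(\xi)}\,W'(v)\ge W'(v).
\]
Lemma~\ref{lem:comparison} gives $v\le u_K$. Hence $w\ge0$ on $X_+$, and by
evenness and continuity on $X$.

Differentiating \eqref{eq:lifted} in $\xi_2$ gives
\[
    -\Delta w+W''(\U)w=-\frac{\partial_{\xi_2}J}{J}\,W'(\U)
    =\frac{2|\sinh\xi_2|\cosh\xi_2}{\sin^2\xi_1+\sinh^2\xi_2}\,|W'(\U)|
    \ge2|\tanh\xi_2|\,|W'(\U)|,
\]
because $-W'(\U)$ has the sign of $\xi_2$. Finally $|\pi'|\le a\cosh\xi_2$, so
$d\le|\pi(\xi)-\pi(\xi_1)|\le a|\sinh\xi_2|$. This implies
$|\tanh\xi_2|\ge d/(a+d)$.
\end{proof}

\subsection{Asymptotics of the model solutions}

\begin{lemma}\label{lem:asymptotics}
Let $K_0=[-a,a]$ with $a\ge1$. Let $p$ be an endpoint of $K$, and let $K'$ be the
half-line from $p$ that contains $K$. There are $C,\sigma>0$ and $s_0<1$,
depending only on $W$, such that
\begin{align}
    0\le u_K-H(|z|)&\le Ce^{-\sigma(a-|x|)}&&\text{for }|x|<a,\label{eq:toH}\\
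    |u_K-u_{K'}|&\le Ce^{-\sigma a}&&\text{in }B_a(p),\label{eq:toU}\\
    u_K&\le s_0&&\text{on }\{d\le2\}.\label{eq:below1}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{eq:lower} and Lemma~\ref{lem:comparison} with $m=H(r)$. For
\eqref{eq:toH}, compare $v=u_K$ with $u=H(|z|)$ on the disc of radius $a-|x|$
about the given point; on this disc $d=|z|$. For \eqref{eq:toU}, compare $u_K$ and
$u_{K'}$, in both orders, on the disc of radius $a$ about the given point; on this
disc $K$ and $K'$ have the same distance function.

A point with $d\le2$ lies within distance $2$ of a unit segment $K''\subset K$,
and $u_K\le u_{K''}$ by the same lemma. So \eqref{eq:below1} holds with $s_0$ the
maximum of $u_{K''}$ on $\{\dist(\cdot,K'')\le2\}$, which is less than $1$ and is
the same for all unit segments.
\end{proof}

\section{Existence of sections modelling a family of line segments}
\label{sec:existence}

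Let $I_j$, $\Gamma$ and $\p$ be as in Theorem~B. Fix $\delta>0$ such that
$24\delta$ is less than the lengths of the segments and their mutual distances.
Let $\nu_j$ be a unit normal to $I_j$, and let $z$ be the corresponding normal
coordinate. Near $p\in\partial I_j$ we use the coordinates $p+xe_p+z\nu_j$, where
$e_p$ is the unit vector pointing into $I_j$. We regard $H(z/\eps)$ and
$U(x/\eps,z/\eps)$ as local sections of $\mathscr L_{\p}$, with the signs that make
them positive on $X_+$.

\begin{theorem}\label{thm:main}
Let $0<\lambda<\sqrt\kappa$. There are $\eps_*,c,C>0$ such that, for
$0<\eps\le\eps_*$, equation \eqref{eq:AC} is solved by a smooth section $u$ of
$\mathscr L_{\p}$ with
\[
    \dist_{\mathcal H}(\{u=0\},\Gamma)\le Ce^{-c/\eps}
\]
and with the following asymptotics.
\begin{enumerate}
\item If $q=y+z_0\nu_j$ with $y\in I_j$, $|z_0|\le\delta$ and
$s:=\dist(y,\partial I_j)\ge3R_0\eps$, then
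\[
    \|u-H(z/\eps)\|_q\le Ce^{-(cs+\lambda|z_0|)/\eps}+Ce^{-c/\eps}.
\]
\item If $p\in\p$ and $q\in B_\delta(p)$ is a centre, then
\[
    \|u-U(x/\eps,z/\eps)\|_q\le Ce^{-c/\eps}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:BdPG}
This implies \cite[Theorem 6.1]{BdPG}, with all the shifts $h_j$ and angles
$\theta(p)$ of that statement equal to zero. Given $\beta\ge2$ and
$\alpha\in(\frac1{2+\gamma},\frac12)$, that theorem asks for Hausdorff distance
$O(\eps^\beta)$, and for two further quantities to be $O(\eps^{\beta+1-\alpha})$.

The first is the supremum of $e^{\lambda|z_0|/\eps}\|u-H(z/\eps)\|_q$ over a region
where $s\ge2\delta\eps^\alpha$ and $|z_0|\le12\delta\eps^\alpha$. By (1), for small
$\eps$ it is at most
\[
    C\exp(-2c\delta\eps^{\alpha-1})
    +C\exp(12\lambda\delta\eps^{\alpha-1}-c\eps^{-1}).
\]
The second is at most twice the supremum of $\|u-U(x/\eps,z/\eps)\|_q$ over the
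centres in $B_{15\delta\eps^\alpha}(p)$, and is $O(e^{-c/\eps})$ by (2). All these
bounds are smaller than any power of $\eps$.
\end{remark}

\subsection{The approximate solution and its barrier}
From now on we dilate the plane by $1/\eps$, so that the equation becomes
$S(u)=0$. The segments become $K_j:=I_j/\eps$, of half-length
$a_j=|I_j|/(2\eps)>12\delta/\eps$, and $X$ denotes the cover associated with their
union. Put $d_j:=\dist(\cdot,K_j)$, $d:=\min_jd_j$ and $u_j:=u_{K_j}$. Let $\U_j$,
$w_j$ and $\psi_j$ be the functions attached to $K_j$ in Section~\ref{sec:models}.
Over $\{d_j<4\delta/\eps\}$, the surface $X$ and its sheets $X_\pm$ coincide with
those of $K_j$ alone, so $\U_j$ and $w_j$ are defined on that part of $X$.

Let $\chi_j\colon\R^2\to[0,1]$ be the dilate of a fixed smooth cut-off, equal to $1$
on $\{d_j\le2\delta/\eps\}$ and supported in $\{d_j<3\delta/\eps\}$. These supports
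are disjoint. Define
\[
    \omega:=\pm\Bigl(1-\sum_j\chi_j(1-u_j)\Bigr)\quad\text{on }\overline{X_\pm} .
\]
Then $\omega=\U_j$ over $\{d_j\le2\delta/\eps\}$, so $\omega$ is a smooth odd function
on $X$. By \eqref{eq:lower},
\begin{equation}\label{eq:omega}
    H(d)\le\pm\omega\le1\quad\text{on }X_\pm .
\end{equation}
Let $L:=-\Delta+W''(\omega)$. The next result is proved in Section~\ref{sec:barrier}.

\begin{proposition}\label{prop:barrier}
There are $c_0,c_1,C>0$ such that, for small $\eps$, we have
$|S(\omega)|\le e^{-2c_1/\eps}$, and there is an even function $\Phi\in C^2(X)$ with
\[
    1\le\Phi\le C\eps^{-4},\qquad L\Phi\ge c_0 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\smallskip
\noindent\textbf{Step 1: Ordered barriers.}
Let $t:=e^{-c_1/\eps}$ and $\omega^\pm:=\omega\pm t\Phi$. For small $\eps$ these
functions take values in $[-2,2]$. Taylor's formula and
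Proposition~\ref{prop:barrier} give
\[
    \pm S(\omega^\pm)\le|S(\omega)|-tL\Phi+Ct^2\Phi^2\le-c_0t+Ct^2\eps^{-8}<0 .
\]
Thus $(M-\Delta)\omega^+\ge F(\omega^+)$ and $(M-\Delta)\omega^-\le F(\omega^-)$.

\smallskip
\noindent\textbf{Step 2: An odd solution between them.}
For large $R$, the set $X_R:=\pi^{-1}(\overline{B_R(0)})$ is a compact
$\iota$-invariant surface with smooth boundary. The set
\[
    \mathcal C:=\{v\in C(X_R):\ v\text{ is odd},\ \omega^-\le v\le\omega^+\}
\]
is closed, bounded and convex, and it contains $\omega$. For $v\in\mathcal C$ let
$Tv$ solve
\[
    (M-\Delta)Tv=F(v)\ \text{ in }X_R,\qquad Tv=\omega\ \text{ on }\partial X_R .
\]
In every chart, including those at the branch points, this reads
$(MJ-\Delta_\xi)Tv=JF(v)$ with $J$ smooth and nonnegative. So the problem is
uniquely solvable and obeys the weak maximum principle. By $W^{2,p}$ estimates,
$T\colon\mathcal C\to C(X_R)$ is continuous and compact.

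The function $Tv$ is odd by uniqueness. Since $F(\omega^-)\le F(v)\le F(\omega^+)$,
Step~1 gives $\omega^-\le Tv\le\omega^+$. By Schauder's theorem $T$ has a fixed point
in $\mathcal C$, which solves $S(u)=0$ in the interior of $X_R$. Letting $R\to\infty$
along a subsequence and using interior estimates, we obtain a smooth odd solution $u$
on $X$ with
\begin{equation}\label{eq:close}
    |u-\omega|\le t\Phi\le\eta:=e^{-c_1/(2\eps)} .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The nodal set.}
Let $\tau:=H^{-1}(2\eta)\le C\eta$. By \eqref{eq:omega} and \eqref{eq:close},
$\pm u>0$ on $X_\pm\cap\{d\ge\tau\}$. So every zero of $u$ satisfies $d<\tau$.
Conversely, the normal segment of length $2\tau$ centred at an interior point of
$K_j$ lifts to a path from $X_-$ to $X_+$. The function $u$ has opposite signs at the
ends of this path, so it vanishes on it. This proves the Hausdorff estimate.

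\smallskip
\noindent\textbf{Step 4: The asymptotics.}
By \eqref{eq:schauder} it suffices to bound each difference in the supremum norm on
the dilated disc, which has radius $2R_0$. On that disc $\omega=\U_j$, so by
\eqref{eq:close} we may replace $u$ by $\U_j$ at the cost of $\eta$. Then (2) follows
from \eqref{eq:toU}.

For (1), place $K_j$ as in Lemma~\ref{lem:asymptotics}. The disc lies in
$\{|x|<a_j\}$. There \eqref{eq:toH}, \eqref{eq:H} and $u_j<1$ give
\[
    0\le u_j-H(|z|)
    \le C\min\bigl\{e^{-\sigma(a_j-|x|)},e^{-\sqrt\kappa|z|}\bigr\}
    \le Ce^{-(1-\lambda/\sqrt\kappa)\sigma(a_j-|x|)-\lambda|z|}.
\]
On the disc, $a_j-|x|\ge s/\eps-2R_0$ and $|z|\ge|z_0|/\eps-2R_0$. This
proves (1).\qed

\section{Construction of the barrier}\label{sec:barrier}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Define the even functions
\[
    w:=\sum_j\chi_jw_j,\qquad \psi:=1+\sum_j(\psi_j-1),\qquad
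    \Phi:=\psi+\eps^{-2}w .
\]
When working near $K_j$ we place it at $[-a_j,a_j]\times\{0\}$ and write
$q=a_j\cos\xi$.

\emph{The size of $\Phi$.}
On $\spt\chi_j$ we have $a_j|\sinh\xi_2|\le|q|\le2a_j$, so $|\xi_2|\le2$. For
$|\xi_2|\le3$, equation \eqref{eq:lifted} gives $|\Delta_\xi\U_j|\le C\eps^{-2}$. The
gradient estimate on unit discs in $\xi$ then gives $w_j\le C\eps^{-2}$ on
$\spt\chi_j$. Since $w_j\ge0$ and $1\le\psi\le2$, we get $1\le\Phi\le C\eps^{-4}$.

\emph{The cut-off errors.}
Let $Z_j:=\{2\delta/\eps\le d_j\le3\delta/\eps\}$. Outside these sets,
$(\omega,w)$ is locally equal to $(\U_j,w_j)$ or to $(\pm1,0)$. There $S(\omega)=0$,
and $Lw\ge0$ by \eqref{eq:excess}.

On $Z_j$, the function $1-u_j$ and its derivatives up to third order are
$O(e^{-c/\eps})$, by \eqref{eq:lower}, \eqref{eq:H} and interior estimates. Up to sign,
$w_j$ is the derivative of $u_j$ along the vector field
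$i\pi'(\xi)=\pm(q^2-a_j^2)^{1/2}$. This field and its first two derivatives are
$O(1/\eps)$ on $Z_j$. So $w_j$ and its first two derivatives are exponentially small
there too. Consequently, for some $c_1>0$ and all small $\eps$,
\begin{equation}\label{eq:errors}
    |S(\omega)|\le e^{-2c_1/\eps},\qquad Lw\ge-e^{-2c_1/\eps}\qquad\text{on }X.
\end{equation}

\emph{The lower bound for $L\Phi$.}
Increase the constant $s_0<1$ of \eqref{eq:below1} so that $W''\ge\kappa/2$ on
$[s_0,1]$. There are three cases.
\begin{itemize}
\item If $d\le r$, then $L\psi\ge2$ by Lemma~\ref{lem:bump}.
\item If $|\omega|>s_0$, then $d>2$ by \eqref{eq:below1}. So $\psi=1$ nearby, and
$L\psi=W''(\omega)\ge\kappa/2$.
\item Otherwise \eqref{eq:omega} gives $H(r)\le H(d)\le|\omega|\le s_0$. In particular
$d\le H^{-1}(s_0)$, so $(\omega,w)=(\U_j,w_j)$ nearby for some $j$. By \eqref{eq:excess},
\[
    Lw\ge\frac{2r}{a_j+r}\min_{[H(r),s_0]}|W'|\ge c\eps,
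    \qquad\text{and hence}\qquad L\Phi\ge c\eps^{-1}-C .
\]
\end{itemize}
In the first two cases $L\Phi\ge L\psi-\eps^{-2}e^{-2c_1/\eps}$ by \eqref{eq:errors}.
So $L\Phi\ge c_0:=\min\{1,\kappa/4\}$ everywhere when $\eps$ is small.
\end{proof}

\end{document}
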